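\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[left=2.3cm,right=2.3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\df}{\,\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\sumM}{\sum_{m=1}^\infty}

\title[Pathwise uniqueness for the stochastic 3d NLS]
{A short proof of pathwise uniqueness for the stochastic nonlinear
Schr\"odinger equation on 3d compact manifolds}
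\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brze\'zniak, Hornung and Weis showed that $H^1$-solutions of the at most cubic
nonlinear Schr\"odinger equation with conservative multiplicative noise on a
compact three-dimensional manifold are pathwise unique. We give a short proof of
their theorem. It needs only the linear dispersive estimate of Burq, G\'erard and
Tzvetkov, Sobolev inequalities, finite-dimensional It\^o calculus and Gronwall's
lemma. The Keel--Tao endpoint estimate, stochastic Strichartz estimates and
Littlewood--Paley theory in $L^p$ are not used.
\end{abstract}

\maketitle

\section{Introduction and main result}

Let $(M,g)$ be a smooth compact Riemannian manifold without boundary and let
$\Delta_g$ be its Laplace--Beltrami operator. We study the Stratonovich equation
\begin{equation}\label{SNLS}
\left\{
\begin{aligned}
\mathrm{d}u&=\big(\im\Delta_g u-\im\lambda|u|^{\alpha-1}u\big)\df t
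 -\im\sumM e_m u\circ\mathrm{d}\beta_m,\qquad t\in(0,T),\\
u(0)&=u_0\in H^1(M),
\end{aligned}\right.
\end{equation}
driven by independent real Brownian motions $\beta_m$.

Brze\'zniak, Hornung and Weis constructed martingale solutions of \eqref{SNLS} in
\cite{BHW19}, where they also settled uniqueness on surfaces. In \cite{BHW22} they
obtained the following three-dimensional result, whose deterministic counterpart
is due to Burq, G\'erard and Tzvetkov, \cite{BGT}, Theorem~3. The purpose of this
note is to give it a simpler proof.

\begin{Theorem}[\cite{BHW22}, Theorem 1.1]\label{main}
Suppose that $\dim M=3$, $\lambda\in\{-1,1\}$ and $1<\alpha\le3$, and that the
functions $e_m$ are real valued and satisfy
\begin{equation}\label{em}
\sumM\big(\norm{\nabla e_m}_{L^3}+\norm{e_m}_{L^\infty}\big)^2<\infty .
\end{equation}
Then pathwise uniqueness holds for \eqref{SNLS}: if two martingale solutions
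$u_1,u_2$ have the same stochastic basis, Brownian motions and initial value, then
almost surely $u_1(t)=u_2(t)$ for all $t\in[0,T]$.
\end{Theorem}

Our proof, like the original one, covers the more general noise of
Assumption~\ref{noise} below. By the Yamada--Watanabe theorem, the result yields
strong solutions and uniqueness in law whenever the existence theory of
\cite{BHW19} applies as well; see \cite{BHW22}, Corollary~1.2.

On $\R^d$, the $H^1$-theory of \eqref{SNLS} was developed by de Bouard and
Debussche, \cite{dBD}, and by Barbu, R\"ockner and Zhang, \cite{BRZ}. Brze\'zniak
and Millet, \cite{BM}, treated compact surfaces by means of stochastic Strichartz
estimates, and Cheung and Mosincat, \cite{CM}, treated tori in Bourgain spaces.
For a general three-dimensional manifold, we know of no proof of
Theorem~\ref{main} that differs from the one in \cite{BHW22}.

Let us describe the problem and the two ways of solving it. As in \cite{BHW22},
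the noise drops out of the mass of $w=u_1-u_2$, and one is left with
\begin{equation}\label{introDiff}
\frac{\mathrm d}{\mathrm dt}\norm{w}_{L^2}^2
\lesssim\int_M\big(1+|u_1|^2+|u_2|^2\big)|w|^2\df x .
\end{equation}
A bound for $u_j$ in $L^2(0,T;L^\infty)$ would finish the proof, but the linear
theory falls just short of it. The substitute in \cite{BHW22} is a bound of order
$1+(|J|p)^{1/2}$ in $L^2(J;L^p)$ for all intervals $J$ and all $p\ge 6$. It is
derived from homogeneous and inhomogeneous endpoint Strichartz estimates, which
rest on the theorem of Keel and Tao, \cite{KT}, from a stochastic Strichartz
estimate in the Banach space $L^2(J;L^6)$, from spectral multiplier and
Littlewood--Paley theorems, and from partitions of unity in time. We prove instead
that
\begin{equation}\label{introKey}
\sum_{k=1}^\infty\norm{P_ku_j}_{L^2(0,T;L^\infty)}^2<\infty\qquad\text{a.s.},
\end{equation}
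where $P_k$ is the orthogonal projection onto frequencies of size $2^k$. If we
cut $u_j$ at frequency $2^n$ in \eqref{introDiff}, the high frequencies cost
$O(2^{-n})$, and by \eqref{introKey} the low frequencies produce a Gronwall factor
$e^{o(n)}$. Letting $n\to\infty$ gives $w=0$ on all of $[0,T]$ at once.

To prove \eqref{introKey}, we put $h=2^{-k}$, start Duhamel's formula for
$P_ku_j(t)$ at time $t-\tau$, and average over $\tau\in[0,h]$. Each of the three
terms then has an elementary bound.
\begin{itemize}
\item The free evolution is estimated directly in $L^2_tL^\infty_x$. The relevant
kernel $\min\{h^{-3},|t|^{-3/2}\}$ is integrable, so Young's inequality takes the
place of the endpoint theorem.
\item The nonlinearity lies in $L^2(M)$ because $H^1(M)\hookrightarrow L^6(M)$.
This is enough to apply the same free estimate to it.
\item The noise needs no dispersion. In time $h$ it contributes a term of size
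$h^{1/2}$ in $H^1(M)$, by the It\^o isometry, and this pays for the factor
$h^{-1/2}$ lost in passing from $H^1(M)$ to $L^\infty(M)$.
\end{itemize}

Several of the ingredients are known. The dispersive estimate and the use of the
time scale $h$ come from \cite{BGT}. Treating the nonlinearity as an
$L^2_{t,x}$-forcing on such intervals is the idea behind the refined Strichartz
estimates of Koch and Tzvetkov, \cite{KoTz}, and Kenig and Koenig, \cite{KK}; see
also Blair, Smith and Sogge, \cite{BSS}, who prove a uniqueness theorem on
manifolds with boundary. Lemma~\ref{free} is the classical $TT^*$ argument, cf.\
\cite{GV}. In recent work on deterministic uniqueness, Luo and Zheng use the same
integrable kernel on $\R^3$, \cite{LZ1}, and a related time average, combined with
endpoint estimates, on $\mathbb T^3$, \cite{LZ2}. Our last step is a form of
Yudovich's argument, \cite{Yud}, which was carried over to the NLS in
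\cite{Vlad}, \cite{Ogawa} and \cite{BGT}. We run it with a frequency cut-off, in
the spirit of Br\'ezis and Gallou\"et, \cite{BG}, and Vishik, \cite{Vishik}. Our
contribution is the direct proof of \eqref{introKey} for the stochastic equation,
in particular the treatment of the noise.

Section~2 contains the setting and the linear estimate. In Section~3 we prove
\eqref{introKey} and Theorem~\ref{main}.

\section{Definitions and auxiliary results}

From now on $\dim M=3$, $\lambda\in\{-1,1\}$ and $1<\alpha\le3$. We write
$\norm{\cdot}_p$ for the norm of $L^p(M)$ and $(\cdot,\cdot)$ for the inner product
of $L^2(M)$, and we set
\[
\norm{f}_{H^s}:=\norm{(I-\Delta_g)^{s/2}f}_2,\qquad S(t):=e^{\im t\Delta_g}.
\]
Constants implied by $\lesssim$ depend only on $(M,g)$, $\alpha$ and the
coefficients of the noise. We use the classical inequalities of Sobolev and Agmon,
\begin{equation}\label{Sobolev}
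\norm{f}_6\lesssim\norm{f}_{H^1},\qquad
\norm{f}_\infty^2\lesssim\norm{f}_{H^1}\norm{f}_{H^2}.
\end{equation}

For $k\ge1$, let $E_k$ be the span of the eigenfunctions of $(I-\Delta_g)^{1/2}$
with eigenvalue in $[2^{k-1},2^k)$. This is a finite-dimensional space of smooth
functions, invariant under $\Delta_g$ and $S(t)$. Let $P_k$ be the orthogonal
projection onto $E_k$, which is defined on every $H^s(M)$, and let
$Q_n:=P_1+\dots+P_n$. Expanding in eigenfunctions, we see that
\begin{equation}\label{orth}
\sum_{k=1}^\infty\norm{P_kf}_{H^s}^2=\norm{f}_{H^s}^2,\qquad
2^k\norm{P_kf}_2\le2\norm{P_kf}_{H^1},\qquad
\norm{f-Q_nf}_2\le2^{-n}\norm{f}_{H^1}.
\end{equation}

The noise is described by operators $B_m$ with the following properties.

\begin{Assumption}\label{noise}
The $B_m$, $m\in\N$, are bounded linear operators on $H^1(M)$ with
\[
b:=\sumM\norm{B_m}_{\mathcal L(H^1)}^2<\infty,\qquad
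(B_mv,w)=(v,B_mw)\quad\text{for }v,w\in H^1(M).
\]
\end{Assumption}

The Stratonovich correction $\mu:=-\frac12\sum_mB_m^2$ is then bounded on
$H^1(M)$. Equation \eqref{SNLS} is the case $B_mv=e_mv$. These operators are
symmetric since $e_m$ is real, and $b<\infty$ follows from \eqref{em},
\eqref{Sobolev} and
$\norm{\nabla(e_mv)}_2\le\norm{\nabla e_m}_3\norm{v}_6+\norm{e_m}_\infty\norm{\nabla v}_2$.
Our notion of solution is that of \cite{BHW22}.

\begin{Definition}\label{solution}
A \emph{martingale solution} with initial value $u_0\in H^1(M)$ consists of a
filtered probability space $(\Omega,\mathcal F,\mathbb F,\Prob)$ satisfying the
usual conditions, independent $\mathbb F$-Brownian motions $\beta_m$, and an
adapted continuous $H^{-1}(M)$-valued process $u\in L^2(\Omega\times[0,T];H^1(M))$.
We require that, almost surely, $u$ is weakly continuous in $H^1(M)$ and
\begin{equation}\label{Ito}
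u(t)=u_0+\int_0^t\big[\im\Delta_gu-\im\lambda|u|^{\alpha-1}u+\mu u\big]\df s
-\im\sumM\int_0^tB_mu\df\beta_m
\end{equation}
holds in $H^{-1}(M)$ for all $t\in[0,T]$.
\end{Definition}

A weakly continuous path is bounded. Since $2\alpha\le6$, we conclude from
\eqref{Sobolev} that
\begin{equation}\label{bounded}
\sup_{t\in[0,T]}\Big(\norm{u(t)}_{H^1}+\norm{|u(t)|^{\alpha-1}u(t)}_2\Big)<\infty
\qquad\text{a.s.}
\end{equation}

We quote one result on the linear Schr\"odinger group. The Strichartz estimates
used in \cite{BHW22} are obtained by combining it with \cite{KT}.

\begin{Theorem}[\cite{BGT}, Lemma 2.5]\label{dispersive}
For every $\varphi\in C_c^\infty(\R)$ there are $\delta>0$ and $C>0$ such that
\[
\norm{S(t)\varphi(h^2\Delta_g)}_{L^1\to L^\infty}\le C|t|^{-3/2},
\qquad h\in(0,1],\quad 0<|t|\le\delta h .
\]
\end{Theorem}

It will be used only through the next lemma.

\begin{Lemma}\label{free}
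Let $k\ge1$, $h=2^{-k}$ and $f\in E_k$. Then
\[
\text{\rm a)}\quad\norm{f}_\infty^2\lesssim h^{-3}\norm{f}_2^2,\qquad\qquad
\text{\rm b)}\quad\int_0^h\norm{S(r)f}_\infty^2\df r\lesssim h^{-1}\norm{f}_2^2 .
\]
\end{Lemma}

\begin{proof}
Fix a real $\varphi\in C_c^\infty(\R)$ with $\varphi=1$ on $[-1,0]$. The operator
$\Phi:=\varphi(h^2\Delta_g)$ is selfadjoint, commutes with $S(t)$, and satisfies
$\Phi f=f$. Since $\norm{\Phi}_{L^2\to H^s}\lesssim h^{-s}$ for $s=1,2$, Agmon's
inequality and duality give
\[
\norm{\Phi}_{L^1\to L^2}=\norm{\Phi}_{L^2\to L^\infty}\lesssim h^{-3/2}.
\]
This proves a). Together with Theorem~\ref{dispersive} for $\varphi^2$, it also
shows that
\[
\norm{\Phi S(t)\Phi}_{L^1\to L^\infty}\lesssim\kappa(t):=\min\{h^{-3},|t|^{-3/2}\}
\quad\text{for }|t|\le\delta h,\qquad\int_\R\kappa\df t=6h^{-1}.
\]
Let $J$ be an interval of length $\delta h$. For $\psi\in L^2(J\times M)$, put
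$\Psi:=\int_JS(-r)\Phi\psi(r)\df r$. By Young's convolution inequality,
\begin{align*}
\norm{\Psi}_2^2&=\int_J\int_J\big(\Phi S(s-r)\Phi\psi(r),\psi(s)\big)\df r\df s\\
&\lesssim\int_J\int_J\kappa(s-r)\norm{\psi(r)}_1\norm{\psi(s)}_1\df r\df s
\le6h^{-1}\norm{\psi}_{L^2(J;L^1)}^2 .
\end{align*}
Hence
\[
\Big|\int_J\big(S(r)f,\psi(r)\big)\df r\Big|=|(f,\Psi)|
\lesssim h^{-1/2}\norm{f}_2\norm{\psi}_{L^2(J;L^1)} .
\]
Taking the supremum over $\psi$, we get
$\norm{S(\cdot)f}_{L^2(J;L^\infty)}\lesssim h^{-1/2}\norm{f}_2$. Part b) follows,
since $\lceil1/\delta\rceil$ such intervals cover $[0,h]$.
\end{proof}

\section{Uniqueness}

Throughout this section, Assumption~\ref{noise} is in force. We begin with the
estimate that replaces a bound in $L^2(0,T;L^\infty)$.

\begin{Prop}\label{key}
Every martingale solution $u$ satisfies, almost surely,
\begin{equation}\label{keyEst}
\sum_{k=1}^\infty\int_0^T\norm{P_ku(t)}_\infty^2\df t<\infty
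\qquad\text{and}\qquad
\lim_{n\to\infty}\frac1n\int_0^T\norm{Q_nu(t)}_\infty^2\df t=0 .
\end{equation}
\end{Prop}

\begin{proof}
\emph{Step 1.} Let $F:=-\im\lambda|u|^{\alpha-1}u+\mu u$. By \eqref{bounded}, we
have $F\in L^2(0,T;L^2(M))$ almost surely. Fix $k\ge1$ and set $h:=2^{-k}$,
$u_k:=P_ku$, $F_k:=P_kF$ and
\[
Z_k(t):=-\im\sumM\int_0^tS(-s)P_kB_mu(s)\df\beta_m(s),\qquad t\in[0,T].
\]
For $t<0$, we put $u(t):=S(t)u_0$ and $F(t):=Z_k(t):=0$. Applying $P_k$ to
\eqref{Ito} gives an equation in the finite-dimensional space $E_k$. By the product
rule, almost surely,
\[
S(-t)u_k(t)=P_ku_0+\int_0^tS(-s)F_k(s)\df s+Z_k(t)\qquad\text{for all }t\le T,
\]
the case $t<0$ being trivial. We subtract this identity at time $t-\tau$ from the
one at time $t$ and apply $S(t)$. For all $t\in[0,T]$ and $\tau\in[0,h]$, this
yields
\[
u_k(t)=S(\tau)u_k(t-\tau)+\int_0^\tau S(r)F_k(t-r)\df r
+S(t)\big[Z_k(t)-Z_k(t-\tau)\big].
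\]
Using the Cauchy--Schwarz inequality for the second term and Lemma~\ref{free}~a)
for the third, we obtain
\begin{equation}\label{pointwise}
\begin{split}
\norm{u_k(t)}_\infty^2\lesssim{}&\norm{S(\tau)u_k(t-\tau)}_\infty^2
+h\int_0^h\norm{S(r)F_k(t-r)}_\infty^2\df r\\
&+h^{-3}\norm{Z_k(t)-Z_k(t-\tau)}_2^2 .
\end{split}
\end{equation}

\emph{Step 2.} For any $v\in L^2(-1,T;E_k)$, the substitution $s=t-r$ and
Lemma~\ref{free}~b) give
\[
\int_0^T\!\!\int_0^h\norm{S(r)v(t-r)}_\infty^2\df r\df t
\le\int_{-1}^T\int_0^h\norm{S(r)v(s)}_\infty^2\df r\df s
\lesssim h^{-1}\int_{-1}^T\norm{v(s)}_2^2\df s .
\]
We average \eqref{pointwise} over $\tau\in[0,h]$, integrate over $t\in[0,T]$, and
use the last inequality for $v=u_k$ and $v=F_k$. The result is
\begin{equation}\label{block}
\int_0^T\norm{u_k}_\infty^2\df t\lesssim
h^{-2}\int_{-1}^T\norm{u_k}_2^2\df t+\int_0^T\norm{F_k}_2^2\df t+R_k,
\end{equation}
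where
\[
R_k:=h^{-4}\int_0^h\int_0^T\norm{Z_k(t)-Z_k(t-\tau)}_2^2\df t\df\tau .
\]
By the It\^o isometry,
\[
\E\norm{Z_k(t)-Z_k(t-\tau)}_2^2
=\E\int_{\max\{t-\tau,0\}}^t\sumM\norm{P_kB_mu(s)}_2^2\df s .
\]
A given $s$ lies in $[t-\tau,t]$ only for $t$ in an interval of length
$\tau\le h$. Fubini's theorem and \eqref{orth} therefore imply
\[
\E R_k\le h^{-2}\,\E\int_0^T\sumM\norm{P_kB_mu}_2^2\df s
\le4\,\E\int_0^T\sumM\norm{P_kB_mu}_{H^1}^2\df s .
\]

\emph{Step 3.} We sum over $k$ with the help of \eqref{orth}. First,
\[
\E\sum_{k=1}^\infty R_k\le4b\,\E\int_0^T\norm{u}_{H^1}^2\df s<\infty ,
\]
so that $\sum_kR_k$ is finite almost surely. Then, with
$c_k:=\norm{u_k}_{L^2(0,T;L^\infty)}$, estimate \eqref{block} gives
\[
\sum_{k=1}^\infty c_k^2\lesssim\norm{u_0}_{H^1}^2
+\int_0^T\big(\norm{u}_{H^1}^2+\norm{F}_2^2\big)\df t+\sum_{k=1}^\infty R_k
<\infty\qquad\text{a.s.}
\]
This is the first claim. For $l<n$, the triangle and Cauchy--Schwarz inequalities
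show that
\[
\norm{Q_nu}_{L^2(0,T;L^\infty)}\le\sum_{k\le l}c_k
+\sqrt n\,\Big(\sum_{k>l}c_k^2\Big)^{1/2}.
\]
Dividing by $\sqrt n$ and letting first $n$ and then $l$ tend to infinity, we get
the second claim.
\end{proof}

\begin{Remark}
The exponents leave no room. In dimension $d\ge3$, the kernel $\kappa$ has integral
of order $h^{2-d}$, and the factor $h^{-2}$ in \eqref{block} becomes $h^{1-d}$.
This is absorbed by the $H^1$-norm only if $d=3$.
\end{Remark}

The symmetry of the $B_m$ enters through the following identity. It is taken from
\cite{BHW22}, and we include a complete proof.

\begin{Lemma}\label{difference}
Let $u_1,u_2$ be martingale solutions with the same stochastic basis, Brownian
motions and initial value. Put $w:=u_1-u_2$ and
$D:=-\im\lambda\big(|u_1|^{\alpha-1}u_1-|u_2|^{\alpha-1}u_2\big)$. Then, almost
surely,
\[
\norm{w(t)}_2^2=2\int_0^t\Real\big(w(s),D(s)\big)\df s
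\qquad\text{for all }t\in[0,T].
\]
\end{Lemma}

\begin{proof}
We apply It\^o's formula to the finite-dimensional process $Q_nw$. Since
$\Real(Q_nw,\im\Delta_gQ_nw)=0$, it reads
\begin{align*}
\norm{Q_nw(t)}_2^2={}&\int_0^t\Big[2\Real(Q_nw,D+\mu w)
+\sumM\norm{Q_nB_mw}_2^2\Big]\df s\\
&-2\sumM\int_0^t\Real(Q_nw,\im B_mw)\df\beta_m .
\end{align*}
The symmetry of $B_m$ gives $2\Real(w,\mu w)=-\sum_m\norm{B_mw}_2^2$ and
$\Real(w,\im B_mw)=0$. By the first identity, \eqref{bounded} and dominated
convergence, the first integral tends to $2\int_0^t\Real(w,D)\df s$ for all $t$,
almost surely. By the second identity and \eqref{orth}, the quadratic variation of
the stochastic term is at most
\[
4\int_0^T\norm{Q_nw-w}_2^2\sumM\norm{B_mw}_2^2\df s
\le4^{1-n}\,b\int_0^T\norm{w}_{H^1}^4\df s ,
\]
which tends to zero almost surely. Hence the stochastic term tends to zero
uniformly on $[0,T]$ in probability, and almost surely along a subsequence. The
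left-hand side converges to $\norm{w(t)}_2^2$, and the lemma follows.
\end{proof}

It remains to apply Gronwall's lemma.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\omega$ in the set of probability one on which \eqref{bounded} and
\eqref{keyEst} hold for both solutions and the identity of Lemma~\ref{difference}
is valid. Let $K<\infty$ be a bound for $\norm{u_1(t)}_{H^1}$ and
$\norm{u_2(t)}_{H^1}$ on $[0,T]$. Since $0<\alpha-1\le2$, we have the pointwise
estimate
\[
|D|\le\alpha\max\{|u_1|,|u_2|\}^{\alpha-1}|w|\le3\big(1+|u_1|^2+|u_2|^2\big)|w| .
\]
Thus the continuous function $y(t):=\norm{w(t)}_2^2$ satisfies
\[
y(t)\le6\int_0^t\int_M\big(1+|u_1|^2+|u_2|^2\big)|w|^2\df x\df s .
\]
Let $n\in\N$ and $r_j:=u_j-Q_nu_j$. By \eqref{Sobolev} and \eqref{orth}, we have
$\norm{r_j}_2\le2^{-n}K$ and $\norm{r_j}_6+\norm{w}_6\lesssim K$. H\"older's
inequality gives
\begin{align*}
\int_M|u_j|^2|w|^2\df x
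&\le2\norm{Q_nu_j}_\infty^2\norm{w}_2^2+2\norm{r_j}_2\norm{r_j}_6\norm{w}_6^2\\
&\le2\norm{Q_nu_j}_\infty^2\,y+CK^42^{-n},
\end{align*}
where $C$ depends only on $(M,g)$. With
$a_n:=12\big(1+\norm{Q_nu_1}_\infty^2+\norm{Q_nu_2}_\infty^2\big)$, we arrive at
\[
y(t)\le12\,CK^4T\,2^{-n}+\int_0^ta_n(s)y(s)\df s,\qquad t\in[0,T].
\]
Proposition~\ref{key} states that $\int_0^Ta_n\df s=o(n)$. By Gronwall's lemma,
\[
\sup_{t\in[0,T]}y(t)\le12\,CK^4T\exp\Big(-n\log2+\int_0^Ta_n\df s\Big)
\xrightarrow{\;n\to\infty\;}0 .
\]
Hence $u_1(t)=u_2(t)$ for all $t\in[0,T]$.
\end{proof}

\end{document}
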